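\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremH}{Theorem H}
\newtheorem*{propP}{Proposition P}
\newtheorem*{condition*}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Overlapping self-affine measures]{An elementary proof of the B\'ar\'any--Rams--Simon theorem on overlapping self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any, Rams and Simon determined the dimension of a class of planar diagonal self-affine measures and sets with overlaps, using the Ledrappier--Young theory of Feng and Hu and a theorem of Hochman. We replace the first ingredient by one application of the mass distribution principle. We also give a short proof of the second, based on the Erd\H{o}s--Littlewood--Offord inequality, so that only textbook facts are quoted.
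\end{abstract}

\maketitle

\section{Introduction and Statements}

The dimension of a self-affine set is at most the affinity dimension of Falconer~\cite{F}, and that of a self-affine measure is at most the Lyapunov dimension of Jordan, Pollicott and Simon~\cite{JPS}. B\'ar\'any, Rams and Simon~\cite{BRS} gave explicit conditions under which a diagonal system in the plane attains these bounds despite overlaps. Their proof lifts the system to three dimensions and compares conditional measures on several families of slices. It depends on Hochman's theorem~\cite{H} and on the results of Feng and Hu~\cite{FH} about projection entropy, the Ledrappier--Young formula and the dimension of slices.

Later, Rapaport~\cite{R1} and Z.~Feng~\cite{Fe} treated diagonal systems in any dimension. Recently, OpenAI~\cite{O} and Kittle and Kogler~\cite{KK2} proved the exact overlaps conjecture on the line, and Rapaport~\cite{R2} proved its diagonal analogue. The papers \cite{R1,Fe,R2} all use a formula of Ledrappier--Young type as well.

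The purpose of this note is to prove the main theorem of~\cite{BRS} without such a formula, without exact dimensionality and without an inverse theorem for entropy.

Consider an iterated function system (IFS)
\begin{equation}\label{eIFS}
\Phi=\left\{S_i(x,y)=(f_i(x),g_i(y))=(\alpha_ix+t_{i,1},\beta_iy+t_{i,2})\right\}_{i=1}^m,
\end{equation}
where $0<|\alpha_i|,|\beta_i|<1$ and each $S_i$ maps $[0,1]^2$ into itself. Write $\Lambda$ for its attractor, and put $\Phi_\alpha=\{f_i\}_{i=1}^m$ and $\Phi_\beta=\{g_i\}_{i=1}^m$. A probability vector $(p_1,\dots,p_m)$ determines the self-affine measure
\begin{equation}\label{emu}
\mu=\sum_{i=1}^mp_i\,\mu\circ S_i^{-1},
\end{equation}
whose projections to the $x$- and $y$-axis we call $\mu_\alpha$ and $\mu_\beta$. Maps of weight zero can be discarded, so we take all $p_i>0$. With logarithms to base $2$, set
\[
h_\mu=-\sum_ip_i\log p_i,\qquad
\chi_\alpha=-\sum_ip_i\log|\alpha_i|,\qquad
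\chi_\beta=-\sum_ip_i\log|\beta_i|.
\]
For a word $w=i_1\dots i_n$ we write $|w|=n$, $f_w=f_{i_1}\circ\dots\circ f_{i_n}$, $\alpha_w=\alpha_{i_1}\cdots\alpha_{i_n}$, and likewise $g_w,\beta_w,p_w$.

\begin{condition*}
The system $\Phi_\alpha$ satisfies the \emph{Hochman condition} if, for some $\varepsilon_0>0$, we have $|f_u(0)-f_v(0)|>\varepsilon_0^n$ whenever $u\neq v$ are words of the same length $n$ with $\alpha_u=\alpha_v$. The definition for $\Phi_\beta$ is the same.
\end{condition*}

\begin{theoremA}[\cite{BRS}]
Let $\Phi$ and $\mu$ be as in \eqref{eIFS} and \eqref{emu}, with the axes labelled so that $\chi_\alpha\leq\chi_\beta$.
\begin{enumerate}
\item If $\Phi_\alpha$ satisfies the Hochman condition and $h_\mu\leq\chi_\alpha$, then
\[\dim_H\mu=\frac{h_\mu}{\chi_\alpha}.\]
\item If both $\Phi_\alpha$ and $\Phi_\beta$ satisfy it and $\chi_\alpha<h_\mu\leq\chi_\beta$, then
\[\dim_H\mu=1+\frac{h_\mu-\chi_\alpha}{\chi_\beta}.\]
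\end{enumerate}
\end{theoremA}

As in \cite{BRS}, the dimension of a measure means
\begin{equation}\label{edim}
\dim_H\mu=\inf\{\dim_HE:\mu(E)=1\}
=\esssup_{z\sim\mu}\,\liminf_{r\to0}\frac{\log\mu(B_r(z))}{\log r},
\end{equation}
where $B_r(z)$ is a closed ball; see \cite[Chapter~10]{Fbook}. For the corresponding result on sets, define $s_\alpha$ and $s_\beta$ by $\sum_i|\alpha_i|^{s_\alpha}=\sum_i|\beta_i|^{s_\beta}=1$.

\begin{theoremB}[\cite{BRS}]
Let $\Phi$ be as in \eqref{eIFS}, with the axes labelled so that $s_\beta\leq s_\alpha$.
\begin{enumerate}
\item If $\Phi_\alpha$ satisfies the Hochman condition and $s_\alpha\leq1$, then $\dim_H\Lambda=\dim_B\Lambda=s_\alpha$.
\item If both $\Phi_\alpha$ and $\Phi_\beta$ satisfy it and $s_\beta\leq1<s_\alpha$, then $\dim_H\Lambda=\dim_B\Lambda=d$, where $\sum_i|\alpha_i||\beta_i|^{d-1}=1$.
\end{enumerate}
\end{theoremB}

We deduce both theorems from the next two statements. The first needs no separation at all.

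\begin{propP}
If $\mu$ is as in \eqref{emu} and $\chi_\alpha\leq\chi_\beta$, then
\[
\dim_H\mu\geq\dim_H\mu_\beta+\Bigl(1-\frac{\chi_\alpha}{\chi_\beta}\Bigr)\dim_H\mu_\alpha.
\]
\end{propP}

\begin{theoremH}[Hochman {\cite[Theorem~1.1]{H}}]
If $\Phi_\alpha$ satisfies the Hochman condition, then $\dim_H\mu_\alpha\geq\min\{1,h_\mu/\chi_\alpha\}$. The same holds with $\beta$ in place of $\alpha$.
\end{theoremH}

For a reader who is content to quote Theorem~H, as is done in~\cite{BRS}, the whole proof of Theorem~A is Section~\ref{sA}. We prove Theorem~H in Section~\ref{sH}, so that no difficulty is left inside a citation.

\begin{remark}
The inequality of Proposition~P can also be extracted from the Feng--Hu formula, by monotonicity of conditional entropy. What we add is a direct proof. The idea of estimating the mass of a square through cylinders and a projection goes back to the carpets of Bedford~\cite{Be} and McMullen~\cite{M}; see also Feng and Wang~\cite{FW}.
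\end{remark}

\begin{remark}
The plan of Section~\ref{sH} comes from earlier work. The excess of entropy at fine scales is Hochman's starting point~\cite{H}. Turning entropy into two-point measures is due to Varj\'u~\cite{V}, and conditioning on digit counts appears in Galicer, Saglietti, Shmerkin and Yavicoli~\cite{GSSY}. Making blocks of very different lengths act at one scale is the mechanism of the variance summation method of Kittle and Kogler~\cite{KK1,KK2} and of~\cite{O}; these are the closest arguments, and \cite{KK1,O} already avoid inverse theorems. Here the plan is carried out with a maximal matching and an inequality of Erd\H{o}s. Lemma~\ref{lent} is a substitute for exact dimensionality, in the spirit of the local entropy averages of Hochman and Shmerkin~\cite{HS}. Kittle and Kogler~\cite{KK2} also report an eight-page self-contained proof of Theorem~H in their supplementary material. We have not seen it, and we claim no priority for Section~\ref{sH}.
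\end{remark}

\begin{remark}
Separation enters only through Theorem~H. Quoting \cite[Theorem~1.1]{KK2} or \cite{O} instead, one obtains Theorems~A and~B with the Hochman condition weakened to the absence of exact overlaps.
\end{remark}

\section{Preliminaries}\label{spre}

Let $\Sigma=\{1,\dots,m\}^\N$, with the left shift $\sigma$ and the Bernoulli measure $\PP=(p_1,\dots,p_m)^\N$. We write $[w]$ for the cylinder of a word $w$ and $\ii|n$ for the prefix of $\ii=(i_1,i_2,\dots)$ of length $n$. The coding map $\pi=(\pi_\alpha,\pi_\beta)$, given by
\begin{equation}\label{ecode}
\pi_\alpha(\ii)=\sum_{n\geq0}\alpha_{\ii|n}\,t_{i_{n+1},1},\qquad
\pi_\beta(\ii)=\sum_{n\geq0}\beta_{\ii|n}\,t_{i_{n+1},2},
\end{equation}
sends $\PP$ to $\mu$. Fix an integer $c$ such that $|\alpha_i|,|\beta_i|\geq2^{-c}$ for all $i$.

Besides the ergodic theorem, Wald's identity and the basic properties of Shannon entropy, we use the following three facts. Squares always have sides parallel to the axes.

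\smallskip
\noindent\textbf{(F1)} \emph{Mass distribution principle.} Let $\PP(G)>0$ and $\lambda>0$. If $\PP(G\cap\pi^{-1}Q)\leq2^{-\kappa n+o(n)}$ uniformly over squares $Q$ of side $2^{-\lambda n}$, then $\dim_H\mu\geq\kappa/\lambda$. The same holds for $\pi_\alpha$, intervals and $\mu_\alpha$.

\smallskip
\noindent\textbf{(F2)} If $0<a<\dim_H\mu_\alpha$ or $a=0$, then by \eqref{edim} there are a constant $C$ and a set $A_\alpha\subseteq\Sigma$ of positive measure such that
\[
\mu_\alpha(B_r(\pi_\alpha(\ii)))\leq Cr^a\qquad\text{for all }\ii\in A_\alpha\text{ and }r>0.
\]
In particular, $\PP(A_\alpha\cap\pi_\alpha^{-1}I)\leq C|I|^a$ for every interval $I$. The same holds for $\mu_\beta$.

\smallskip
\noindent\textbf{(F3)} \emph{Erd\H{o}s--Littlewood--Offord inequality}~\cite{E}. Let $d_1,\dots,d_N\geq\rho>0$. With independent fair signs, $\sum_j\pm d_j$ lies in a given interval of length $\rho$ with probability at most $2^{-N}\binom{N}{\fl{N/2}}\leq N^{-1/2}$. (The sign patterns in question form an antichain, so this is Sperner's theorem.)

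\section{Proof of Theorem A}\label{sA}

Fix $0<\varepsilon<\chi_\alpha$. Call a word $w$ of length $n$ \emph{typical} if $-\frac1n\log p_w$, $-\frac1n\log|\alpha_w|$ and $-\frac1n\log|\beta_w|$ are within $\varepsilon$ of $h_\mu$, $\chi_\alpha$ and $\chi_\beta$ respectively.

To bound the mass of a square, we use cylinders whose height is about its side. The measure $\mu_\beta$ controls the total weight of the cylinders that reach the square, and $\mu_\alpha$ controls the proportion of each one that falls inside it.

\begin{proof}[Proof of Proposition P]
Take $a,A_\alpha$ for $\mu_\alpha$ and $b,A_\beta$ for $\mu_\beta$ as in (F2), with a common constant $C$. By the ergodic theorem, almost every $\ii$ satisfies the following for all large $n$:
\begin{enumerate}
\item[(i)] $\ii|n$ is typical;
\item[(ii)] $\sigma^k\ii\in A_\alpha$ for some $k\in[n,(1+\varepsilon)n]$.
\end{enumerate}
Indeed, the number of $k$ as in (ii) is $\varepsilon n\PP(A_\alpha)+o(n)$. Choose $n_0$ and a set $G\subseteq A_\beta$ of positive measure on which (i) and (ii) hold for all $n\geq n_0$.

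Let $n\geq n_0$, and let $Q=I\times J$ be a square of side $r=2^{-n(\chi_\beta-\varepsilon)}$ that contains $\pi(\jj)$ for some $\jj\in G$. For $k\in[n,(1+\varepsilon)n]$, let $\mathcal V_k$ be the set of words of length $k$ whose cylinders meet $G\cap\pi^{-1}Q$. These words are typical. Thus for $w\in\mathcal V_k$ the interval $g_w([0,1])$ has length at most $r$ and meets $J$, so it lies in $B_{2r}(\pi_\beta(\jj))$. Since $\jj\in A_\beta$,
\begin{equation}\label{evert}
\sum_{w\in\mathcal V_k}p_w\leq\mu_\beta(B_{2r}(\pi_\beta(\jj)))\leq C(2r)^b.
\end{equation}
On $[w]$ we have $\pi_\alpha=f_w\circ\pi_\alpha\circ\sigma^k$. As $\PP$ is a product measure,
\begin{equation}\label{ehor}
\PP\bigl([w]\cap\sigma^{-k}A_\alpha\cap\pi^{-1}Q\bigr)
\leq p_w\,\PP\bigl(A_\alpha\cap\pi_\alpha^{-1}(f_w^{-1}I)\bigr)
\leq p_w\,C\Bigl(\frac r{|\alpha_w|}\Bigr)^a.
\end{equation}
By (ii), the sets on the left of \eqref{ehor} cover $G\cap\pi^{-1}Q$ as $k$ and $w\in\mathcal V_k$ vary. Summing, and using \eqref{evert} and typicality, we get
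\[
\PP(G\cap\pi^{-1}Q)\leq(\varepsilon n+1)\,C^2(2r)^b
\bigl(r\,2^{(1+\varepsilon)(\chi_\alpha+\varepsilon)n}\bigr)^a.
\]
This bound is trivial for squares that miss $\pi(G)$. Hence (F1) gives
\[
\dim_H\mu\geq b+\Bigl(1-\frac{(1+\varepsilon)(\chi_\alpha+\varepsilon)}{\chi_\beta-\varepsilon}\Bigr)a.
\]
Now let $\varepsilon\to0$, $a\to\dim_H\mu_\alpha$ and $b\to\dim_H\mu_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The upper bounds come from the usual covering. Let $G_N$ be the set of sequences whose prefixes of length at least $N$ are all typical, so that $\bigcup_N\pi(G_N)$ has full measure. There are at most $2^{n(h_\mu+\varepsilon)}$ typical words of length $n$. For $n\geq N$, the set $\pi(G_N)$ is therefore covered by that many rectangles of width $2^{-n(\chi_\alpha-\varepsilon)}$ and height $2^{-n(\chi_\beta-\varepsilon)}$. Cover each of them either by one square of the same width, or by $\lceil2^{n(\chi_\beta-\chi_\alpha)}\rceil$ squares of the same height. Letting $n\to\infty$ and then $\varepsilon\to0$ yields
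\[
\dim_H\mu\leq\min\Bigl\{\frac{h_\mu}{\chi_\alpha},\,1+\frac{h_\mu-\chi_\alpha}{\chi_\beta}\Bigr\}.
\]

In case (1), Theorem~H gives $\dim_H\mu\geq\dim_H\mu_\alpha\geq h_\mu/\chi_\alpha$. In case (2), it gives $\dim_H\mu_\alpha\geq1$ and $\dim_H\mu_\beta\geq h_\mu/\chi_\beta$, so by Proposition~P
\[
\dim_H\mu\geq\frac{h_\mu}{\chi_\beta}+1-\frac{\chi_\alpha}{\chi_\beta}.\qedhere
\]
\end{proof}

\section{Proof of Theorem B}

Note that if $q_i\geq0$ and $\sum_iq_i\leq1$, then $\sum_wq_w\leq1$ over any family of words with disjoint cylinders. Let $0<r<1$.

\begin{proof}[Proof of Theorem B(1)]
For $p_i=|\alpha_i|^{s_\alpha}$, Theorem~H gives $\dim_H\Lambda\geq\dim_H\mu_\alpha\geq s_\alpha$. For the upper bound, stop each sequence at its first prefix $w$ with $\max\{|\alpha_w|,|\beta_w|\}\leq r$. This maximum exceeds $2^{-c}r$, and $\sum_w(|\alpha_w|^{s_\alpha}+|\beta_w|^{s_\alpha})\leq2$. So there are $O(r^{-s_\alpha})$ such words, and as many squares of side $r$ cover $\Lambda$.
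\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Since $s_\alpha>1$, we have $d>1$. For $p_i=|\alpha_i||\beta_i|^{d-1}$ we get $h_\mu=\chi_\alpha+(d-1)\chi_\beta>\chi_\alpha$, while Gibbs' inequality and $\sum_i|\beta_i|\leq1$ give $h_\mu\leq\chi_\beta$. By Theorem~A(2), $\dim_H\Lambda\geq\dim_H\mu=d$.

For the upper bound, stop at the first prefix $w$ with $|\beta_w|\leq r$. Then $|\beta_w|>2^{-c}r$, $\sum_w|\beta_w|\leq1$ and $\sum_w|\alpha_w||\beta_w|^{d-1}\leq1$. So the number of squares of side $r$ needed to cover $\Lambda$ is at most
\[
\sum_w\Bigl(1+\frac{|\alpha_w|}r\Bigr)\leq(2^{-c}r)^{-1}+r^{-1}(2^{-c}r)^{1-d}=O(r^{-d}).\qedhere
\]
\end{proof}

\section{Proof of Theorem H}\label{sH}

This section involves only $\Phi_\alpha$, and it applies verbatim to $\Phi_\beta$. Regard $X=\pi_\alpha(\ii)$ as a random variable, and let $H_n=H(\fl{2^nX})$ be its Shannon entropy at scale $2^{-n}$. For $n\geq1$, let $\W_n$ be the set of words obtained by stopping each sequence at its first prefix $w$ with $|\alpha_w|\leq2^{-n}$. These words have length $O(n)$, their cylinders partition $\Sigma$, and
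\begin{equation}\label{estop}
2^{-n-c}<|\alpha_w|\leq2^{-n}\qquad(w\in\W_n).
\end{equation}
If $W$ is the prefix of $\ii$ in $\W_n$, then $|X-f_W(0)|\leq2^{-n}$, and the rest of $\ii$ is independent of $W$ with law $\PP$.

First we pass from entropy to Hausdorff dimension.

\begin{lemma}\label{lent}
For every $n\geq1$ we have $\dim_H\mu_\alpha\geq(H_n-4)/(n+c)$.
\end{lemma}

\begin{proof}
For $w\in\W_n$, let $\phi(w)\geq p_w$ be the $\mu_\alpha$-measure of the ball of radius $3\cdot2^{-n}$ about $f_w(0)$. Write $w\sim I$ if $f_w([0,1])$ meets the interval $I$. If $|I|\leq2^{-n}$ and $w\sim I$, then this ball contains $f_v([0,1])$ for every $v\in\W_n$ with $v\sim I$. Hence $\phi(w)\geq\sum_{v\sim I}p_v$, and so $\sum_{w\sim I}p_w/\phi(w)\leq1$. Now $w_1\dots w_k\sim I$ implies $w_1\sim I$ and $w_2\dots w_k\sim f_{w_1}^{-1}I$. By \eqref{estop} and induction on $k$,
\begin{equation}\label{ekraft}
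\sum_{\substack{w_1,\dots,w_k\in\W_n\\ w_1\dots w_k\sim I}}\ \prod_{j=1}^k\frac{p_{w_j}}{\phi(w_j)}\leq1
\qquad\text{whenever }|I|\leq2^{-k(n+c)}.
\end{equation}

Put $\nu_j=\PP(\fl{2^nX}=j)$. When $\fl{2^nX}=j$, we have $\phi(W)\leq\nu_{j-4}+\dots+\nu_{j+4}$. Thus $\E[\phi(W)/\nu_{\fl{2^nX}}]\leq9$, and Jensen's inequality gives $\E\log\phi(W)<4-H_n$.

Cut $\ii$ into consecutive words $w_1,w_2,\ldots\in\W_n$; they are independent copies of $W$. By the law of large numbers, there are $k_0$ and a set $G$ of positive measure on which $\prod_{j\leq k}\phi(w_j)\leq2^{-k(H_n-4)}$ for all $k\geq k_0$. For these $k$, \eqref{ekraft} shows that $\PP(G\cap\pi_\alpha^{-1}I)\leq2^{-k(H_n-4)}$ whenever $|I|\leq2^{-k(n+c)}$. Apply (F1).
\end{proof}

The \emph{type} of a word records how many times each symbol occurs in it. It determines $|w|$, $p_w$ and the signed ratio $\alpha_w$. Next we show that a lack of entropy produces many pairs of words of equal type whose maps differ by a very small translation.

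\begin{lemma}\label{lpairs}
Suppose that $\Phi_\alpha$ satisfies the Hochman condition and $\limsup_nH_n/n<h_\mu/\chi_\alpha$. Then there are $\delta>0$ and $L\in\N$ with the following property. For every $D\in\N$ there are integers $n\geq1$ and $k\geq n+D$, and disjoint pairs $\{u,v\}\subseteq\W_n$ of total weight $\sum(p_u+p_v)\geq\delta$, such that in each pair
\begin{equation}\label{epair}
u,v\text{ have the same type}\quad\text{and}\quad2^{-k-L}\leq|f_u(0)-f_v(0)|\leq2^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $\limsup_nH_n/n<h_\mu/\chi_\alpha-\eta$. By the Hochman condition there is $M\in\N$, independent of $n$, such that $|f_u(0)-f_v(0)|\geq2^{-Mn}$ for distinct $u,v\in\W_n$ of the same type. Put $\delta=\eta/(2M)$ and $L=\lceil(\log3)/\delta\rceil$. Given $D$, let $n$ be a large multiple of $L$.

Let $T$ be the type of the prefix $W\in\W_n$, and put $Y=f_W(0)$ and $e_k=H(T,\fl{2^kY})$. For $k\geq Mn$ the pair $(T,\fl{2^kY})$ determines $W$. Using Wald's identity twice, we get
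\[
e_k=H(W)=h_\mu\E|W|=\frac{h_\mu}{\chi_\alpha}\,\E\bigl[-\log|\alpha_W|\bigr]\geq\frac{h_\mu}{\chi_\alpha}\,n\qquad(k\geq Mn).
\]
On the other hand, $T$ takes $O(n^m)$ values and $|X-Y|\leq2^{-n}$, so
\[
e_{n+D}\leq e_n+D\leq H_n+O(\log n)+D\leq\Bigl(\frac{h_\mu}{\chi_\alpha}-\eta\Bigr)n.
\]
Go from $n+D$ to $n+D+Mn$ in $Mn/L$ steps of length $L$. The total increase of $e_k$ is at least $\eta n$, so some $k\geq n+D$ satisfies
\begin{equation}\label{egain}
H\bigl(\fl{2^{k+L}Y}\bigm|T,\fl{2^kY}\bigr)=e_{k+L}-e_k\geq2\delta L.
\end{equation}

Take a maximal family of disjoint pairs satisfying \eqref{epair}, and let $\theta$ be its total weight. By maximality, two unpaired words with the same $(T,\fl{2^kY})$ have values of $Y$ less than $2^{-k-L}$ apart. Given $(T,\fl{2^kY})$, there are therefore three alternatives: $W$ is unpaired and $\fl{2^{k+L}Y}$ takes the first or the second of two known values, or $W$ is paired. In the last case at most $2^L$ values are possible. So the left side of \eqref{egain} is at most $\log3+\theta L\leq(\delta+\theta)L$, and $\theta\geq\delta$.
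\end{proof}

Finally, we place many such pairs along the sequence $\ii$, at depths chosen so that exchanging any one of them moves $X$ by about the same amount.

\begin{lemma}\label{lfull}
Under the assumptions of Lemma~\ref{lpairs}, $\liminf_qH_q/q\geq1$.
\end{lemma}

\begin{proof}
Put $\gamma=c+L+1$. Fix an integer $\ell\geq1$ and let $N=4^\ell$. Choose $K$ so that, among any $K$ independent events of probability at least $\delta$, at least $N$ occur with probability at least $1-1/\ell$. Applying Lemma~\ref{lpairs} for $j=K,K-1,\dots,1$ in turn, choose $n_j$, $k_j$ and a family of pairs in $\W_{n_j}$ such that
\[
k_j\geq n_j+k_{j+1}+2c\qquad(1\leq j<K).
\]

Let $q>k_1+\ell$. Let $U_j$ be the prefix of $\ii$ in $\W_{q-k_j}$, and let $W_j$ be the word of $\W_{n_j}$ that follows it in $\ii$. By \eqref{estop}, for $j<K$,
\begin{equation}\label{edisj}
|\alpha_{U_jW_j}|>2^{-(q-k_j)-n_j-2c}\geq2^{-(q-k_{j+1})},
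\end{equation}
so $U_jW_j$ is a proper prefix of $U_{j+1}$. Thus $U_j$ determines $W_1,\dots,W_{j-1}$, while $W_j$ is independent of $U_j$ with law $(p_w)_{w\in\W_{n_j}}$. Hence the blocks $W_j$ are independent, and the event $\Omega$ that at least $N$ of them are paired has probability at least $1-1/\ell$.

Suppose that we exchange a paired block $W_j=u$ for its partner $v$. The two words have the same length, weight and signed ratio. So the exchange preserves $\PP$ and, by \eqref{edisj}, changes neither the position of any block nor any of $\alpha_{U_1},\dots,\alpha_{U_K}$. In the series \eqref{ecode} for $X$ it only replaces the contribution $\alpha_{U_j}f_u(0)$ of this block by $\alpha_{U_j}f_v(0)$.

For $\ii\in\Omega$, let $F(\ii)$ be the sequence obtained by replacing each of the first $N$ paired blocks by the lexicographically smaller member of its pair. Off $\Omega$, put $F(\ii)=\ii$. Conditionally on a value of $F$ in $\Omega$, the $2^N$ possible sequences $\ii$ are equally likely. By \eqref{estop} and \eqref{epair}, the conditional law of $X$ is that of
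\[
Z=z+\sum_{j=1}^N\pm d_j,\qquad 2^{-q-\gamma}\leq d_j\leq2^{-q},
\]
where $z$ and the $d_j$ are constants and the signs are independent and fair.

By (F3), each value of $\fl{2^qZ}$ has probability at most $2^\gamma N^{-1/2}=2^{\gamma-\ell}$. Hence
\[
H(\fl{2^qZ})\geq\ell-\gamma.
\]
Also $\E|Z-z|\leq\sqrt N\,2^{-q}=2^{\ell-q}$, so the integer $V=\fl{2^{q-\ell}Z}-\fl{2^{q-\ell}z}$ satisfies $\E|V|\leq2$. Gibbs' inequality with the probability vector $(2^{-|j|}/3)_{j\in\mathbb Z}$ gives
\[
H(\fl{2^{q-\ell}Z})=H(V)\leq\E|V|+\log3\leq4.
\]
Since conditioning does not increase entropy,
\begin{align*}
H_q-H_{q-\ell}=H\bigl(\fl{2^qX}\bigm|\fl{2^{q-\ell}X}\bigr)
&\geq H\bigl(\fl{2^qX}\bigm|\fl{2^{q-\ell}X},F\bigr)\\
&\geq\PP(\Omega)(\ell-\gamma-4)\geq\ell-\gamma-5.
\end{align*}
This holds for all large $q$, so $\liminf_qH_q/q\geq1-(\gamma+5)/\ell$. As $\gamma$ does not depend on $\ell$, we may let $\ell\to\infty$.
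\end{proof}

\begin{proof}[Proof of Theorem H]
By Lemma~\ref{lent}, $\dim_H\mu_\alpha\geq\limsup_nH_n/n$. By Lemma~\ref{lfull}, this upper limit is either at least $h_\mu/\chi_\alpha$ or at least $1$.
\end{proof}

\end{document}
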